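# Coupling Windows for the Axiflavon

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Peccei-Quinn symmetry is a Froggatt-Nielsen flavor symmetry, the axion couplings to fermions are usually estimated by power counting, for chosen charges and up to $\mathcal O(1)$ factors. We replace these estimates by inequalities that hold for all charges and to all orders in the expansion parameter. Flavor-violating couplings have a ceiling that is optimal for each chirality and grows only logarithmically with the $\mathcal O(1)$ coefficients. Flavor-diagonal couplings are fixed, within explicit windows, by logarithms of the fermion masses. The range of coefficients that gives $E/N\in[2.35,3.00]$ implies $|C^V_{sd}|<0.07$ and $0.22<C_e<0.37$. Red giants then require $m_a<8$ meV and push every flavor-violating scale above $2.8\times10^{10}$ GeV.

## 1. Introduction

The QCD axion may be the Goldstone boson of a flavor symmetry [1]. In the simplest realization, known as the flaxion or axiflavon [2,3], the Peccei-Quinn (PQ) symmetry is a Froggatt-Nielsen (FN) $U(1)$ [4]. The photon coupling of this axion is known to lie in a narrow window, $E/N\in[2.4,3.0]$, whatever the charges [3,5].

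Its fermion couplings are under much weaker control. Ref. [5] estimated $C^V_{sd}\sim\lambda\approx0.2$ and inferred $m_a\lesssim10^{-4}$ eV, and the same estimate of the coupling appears in Sec. 2.3 of the recent review [6]. Refs. [2,3] keep the suppression by the color anomaly, which Ref. [2] evaluates for one set of charges, but they leave a model-dependent factor undetermined. This factor depends on charge differences and on ratios of minors of the unknown coefficients, and we are not aware of a general bound on it.

Here we derive charge-independent bounds on all couplings to quarks and charged leptons. After recalling the experimental constraints and the model, we prove a ceiling and a floor for flavor violation and two-sided windows for the diagonal couplings. We then compare the reach of rare decays with that of stellar cooling.

## 2. Axion Couplings

We use the effective Lagrangian

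$$
\mathcal L=\frac{a}{f_a}\frac{\alpha_s}{8\pi}G\tilde G+\frac EN\frac a{f_a}\frac{\alpha_{\rm em}}{8\pi}F\tilde F+\frac{\partial_\mu a}{2f_a}\,\bar f_i\gamma^\mu\left(C^V_{ij}+C^A_{ij}\gamma_5\right)f_j ,
\tag{1}
$$

with $m_a=5.7\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$ [7]. We write $C_f\equiv C^A_{ff}$ and, for $i\ne j$,

$$
C_{ij}\equiv\sqrt{|C^V_{ij}|^2+|C^A_{ij}|^2},\qquad F_{ij}\equiv 2f_a/C_{ij}.
$$

The strongest flavor constraint is ${\rm BR}(K^+\to\pi^+a)<1.4\times10^{-11}$, obtained from NA62 data in Ref. [8]. It gives

$$
2f_a/|C^V_{sd}|>1.6\times10^{12}\ {\rm GeV}.
\tag{2}
$$

Muon decays probe scales up to about $10^{10}$ GeV [6], while Belle II and BESIII can reach about $10^9$ GeV [9].

The tip of the red giant branch requires $|C_e|m_e/f_a<1.6\times10^{-13}$ [10], or

$$
2f_a/|C_e|>6.4\times10^9\ {\rm GeV}.
\tag{3}
$$

The nucleon couplings are [7]

$$
C_p=-0.47+0.88\,C_u-0.39\,C_d-C_h,\qquad C_n=-0.02+0.88\,C_d-0.39\,C_u-C_h ,
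\tag{4}
$$

where $C_h=0.038\,C_s+0.012\,C_c+0.009\,C_b+0.0035\,C_t$. The hadronic errors are about $0.03$.

## 3. The Axiflavon

We take the model of Refs. [3,5], with one flavon $\Phi$, one neutral Higgs doublet and canonical kinetic terms. Only $\Phi$, and not $\Phi^*$, enters the Yukawa operators. In each sector $f=u,d,e$ the Yukawa matrix is

$$
y=\epsilon^{[L]}A\,\epsilon^{[R]},\qquad \epsilon\equiv e^{-\tau}<1 .
\tag{5}
$$

Here $[L]$ and $[R]$ are the diagonal charge matrices, with $[L]=[q]$ for quarks, and $A$ is the invertible matrix of $\mathcal O(1)$ coefficients. We allow any size $n\times n$ and any real charges with $N>0$.

Let $V_L^\dagger yV_R={\rm diag}(y_1,\dots,y_n)$ with $y_1\le\dots\le y_n$. The axion couplings are

$$
C^{V}=K^R-K^L,\quad C^{A}=K^R+K^L,\qquad K^L=\frac{V_L^\dagger[L]V_L}{2N},\quad K^R=\frac{V_R^\dagger[R]V_R}{2N},
\tag{6}
$$

where $2N={\rm Tr}\,(2[q]+[u]+[d])$. The determinant of Eq. (5) gives the known relation between the anomaly and the quark masses [3,11],

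$$
\ell\equiv2N\tau=\sum_{\rm quarks}\ln\frac1{y_q}+\ln|\det A^u\det A^d| .
\tag{7}
$$

For numerical results we use $y_f=m_f/(174\ {\rm GeV})$ with running masses at $10^9$ GeV [12]:

| $f$ | $u$ | $c$ | $t$ | $d$ | $s$ | $b$ | $e$ | $\mu$ | $\tau$ |
|---|---|---|---|---|---|---|---|---|---|
| $\ln(1/y_f)$ | 12.47 | 6.28 | 0.56 | 11.62 | 8.67 | 4.81 | 12.76 | 7.41 | 4.57 |

The sum in Eq. (7) is then $44.4$.

To obtain inequalities we must say what $\mathcal O(1)$ means. Let $s_1\le\dots\le s_n$ be the singular values of $A$, and let $Q_+$ and $Q_-$ be the largest and smallest of the exponents $[L]_i+[R]_j$. FN power counting gives $y_1\sim\epsilon^{Q_+}$ and $y_n\sim\epsilon^{Q_-}$, so we define

$$
c_1=\frac{y_1}{\epsilon^{Q_+}},\qquad c_n=\frac{y_n}{\epsilon^{Q_-}},\qquad r_1=\frac{c_1}{s_1},\qquad r_n=\frac{s_n}{c_n}.
\tag{8}
$$

Our general results are expressed through these quantities. For numbers we assume that in every sector

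$$
1/\kappa\le s_i\le\kappa,\qquad c_1\le\kappa,\qquad c_3\ge1/\kappa .
\tag{9}
$$

Thus the coefficients, and the FN estimates of the lightest and heaviest masses, are natural within a factor $\kappa$. It follows that $r_1,r_3\le\kappa^2$ and $|\ell-44.4|\le6\ln\kappa$.

This assumption differs from the entrywise random scan of Ref. [3], but the two can be compared through the photon coupling. The determinant formula of that paper reads

$$
\frac EN=\frac83-\frac2\ell\left(0.36+\ln\left|\frac{\det A^d}{\det A^e}\right|\right).
\tag{10}
$$

For $\kappa=3$ it gives $E/N\in[2.35,3.00]$, which is essentially the known window. We therefore take $\kappa=3$ as our benchmark.

The lightest and heaviest fermions can be treated together, because they are the top singular vectors of $y^{-1}$ and $y$, as exploited in Ref. [13]. Both matrices can be rescaled to the form

$$
M=e^{-Z}B\,e^{-Z'},\qquad Z,Z'\ \text{diagonal and non-negative},
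\tag{11}
$$

with the following identifications.

| state | $M$ | $B$ | $Z/\tau$ | $Z'/\tau$ | $\sigma\equiv\Vert M\Vert$ |
|---|---|---|---|---|---|
| lightest | $\epsilon^{Q_+}y^{-1}$ | $A^{-1}$ | $\max[R]-[R]$ | $\max[L]-[L]$ | $1/c_1$ |
| heaviest | $\epsilon^{-Q_-}y$ | $A$ | $[L]-\min[L]$ | $[R]-\min[R]$ | $c_n$ |

Here $\Vert\cdot\Vert$ is the operator norm. In both cases the corresponding parameter of Eq. (8) is $r=\Vert B\Vert/\sigma\ge1$. The two chiral components of the state are unit vectors $\psi,\psi'$ with

$$
M\psi'=\sigma\psi,\qquad M^\dagger\psi=\sigma\psi' .
\tag{12}
$$

Since $\sigma$ is at least the modulus of any entry of $M$, one can also bound $r$ by the coefficients alone. For decreasingly ordered charges, $r_1\le\Vert A^{-1}\Vert/|(A^{-1})_{11}|$ and $r_n\le\Vert A\Vert/|A_{nn}|$.

## 4. Flavor-Violating Couplings

### 4.1 The ceiling

We measure the flavor violation of the state $i$ with chirality $P=L,R$ by

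$$
\Delta^P_i\equiv\Big(\sum_{j\ne i}|K^P_{ij}|^2\Big)^{1/2}.
$$

**Result 1.** *For $i=1$ and $i=n$, and for both chiralities,*

$$
\Delta_i^P\le\frac{G(r_i)}{\ell},\qquad G(r)\equiv\max_{0<p\le1}\ \frac12\sqrt{p(1-p)}\,\ln\!\left(1+\frac{r^2-1}{p}\right)\le\frac12\ln r+\frac1e .
\tag{13}
$$

*No smaller function of $r$ can replace $G$.*

With three generations, every off-diagonal entry involves the first or the third. Since $C_{ij}^2=2(|K^L_{ij}|^2+|K^R_{ij}|^2)$, all flavor-violating couplings of quarks and charged leptons obey

$$
C_{ij}\le\frac{2\,G(\kappa^2)}{\ell}.
\tag{14}
$$

Neither the charges nor $\epsilon$ appear separately in this bound.

The proof has three steps. First, the sum in $(\Delta_i^P)^2$ equals $(K^PK^P)_{ii}-(K^P_{ii})^2$. This is the variance of the charge in the mass eigenstate, divided by $(2N)^2$. For the chirality described by $\psi$ we therefore have

$$
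(\ell\Delta)^2=\langle Z^2\rangle-\langle Z\rangle^2,\qquad \langle X\rangle\equiv\psi^\dagger X\psi .
\tag{15}
$$

Second, Eqs. (11) and (12) give $\sigma e^{Z}\psi=Be^{-Z'}\psi'$. As $Z'\ge0$, the right-hand side has norm at most $\Vert B\Vert$, so

$$
\langle e^{2Z}\rangle\le r^2 .
\tag{16}
$$

The mass eigenstate is thus exponentially localized in charge. This is a finite-dimensional version of a weighted-norm estimate familiar from Schrödinger operators [14].

Third, we maximize the variance subject to Eq. (16), a problem similar to that of the maximal heat capacity [15]. If $\langle Z\rangle=0$, the variance vanishes. Otherwise define

$$
z=\frac{\langle Z^2\rangle}{\langle Z\rangle},\qquad p=\frac{\langle Z\rangle^2}{\langle Z^2\rangle}\in(0,1],
$$

so that $\langle Z\rangle=pz$ and $\ell\Delta=z\sqrt{p(1-p)}$. The function $h(x)=(e^{2x}-1)/x$ is convex for $x\ge0$, because its Taylor coefficients are positive. Apply Jensen's inequality with the weights $|\psi_k|^2Z_k/\langle Z\rangle$, under which $Z$ has mean $z$:

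$$
r^2-1\ \ge\ \langle Z\,h(Z)\rangle\ \ge\ \langle Z\rangle\,h(z)=p\,(e^{2z}-1).
\tag{17}
$$

Solving for $z$ gives $\ell\Delta\le G(r)$. The other chirality follows in the same way from $M^\dagger$. The last inequality in Eq. (13) follows from $1+(r^2-1)/p\le r^2/p$ and $\sqrt p\,\ln(1/\sqrt p)\le1/e$.

To see that $G$ is optimal, consider two generations with universal right-handed charges and $V_R=1$. Fix $\rho>1$, and let $V_L$ be a rotation by an angle $\theta$ such that $p=\sin^2\theta$ realizes the maximum in $G(\rho)$. Choose $\tau([L]_1-[L]_2)=z$ with $p(e^{2z}-1)=\rho^2-1$. Then $\ell|K^L_{12}|=G(\rho)$.

The columns of $c_1(A^{-1})^\dagger$ are those of ${\rm diag}(1,e^z)V_L$, multiplied by $1$ and $y_1/y_2$ respectively. The first has norm $\rho$, so

$$
\rho^2\le r_1^2\le\rho^2+(y_1/y_2)^2e^{2z}.
$$

Hence $r_1\to\rho$ for hierarchical masses, and the bound is saturated. Already for $\rho=9$ and $y_1/y_2=1/19$ one has $r_1<9.04$. Replacing $y$ by $y^{-1}$ gives the corresponding example for the heaviest state. In this example $C_{12}=\sqrt2\,G/\ell$, so at fixed $r$ the bound $2G/\ell$ on $C_{ij}$ is within a factor $\sqrt2$ of the best possible one.

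The same proof gives more when the mixing is small. Let $\sin^2\theta$ be the weight of $\psi$ on the components with $Z_k>0$. The Cauchy-Schwarz inequality gives $p\le\sin^2\theta$. Moreover $\ell\Delta\le\sqrt p\,\ln(r/\sqrt p)$, and this function increases for $\sqrt p\le r/e$. Therefore

$$
\Delta\le\frac{\sin\theta}{\ell}\,\ln\frac r{\sin\theta}\qquad\text{if }\sin\theta\le r/e .
\tag{18}
$$

A Cabibbo-size rotation thus gives a chiral coupling of at most $\lambda\ln(r/\lambda)/\ell$. This is below $0.022$ for $\lambda=0.225$ and $\kappa=3$. Larger charges cannot raise it, because they also increase the anomaly and suppress the mixing.

### 4.2 The floor

Non-universal doublet charges cannot be aligned with both quark mass matrices. This is well known for meson mixing [16], and Ref. [17] used it to estimate an unavoidable $c$–$u$ axion coupling. It has the following exact form, where $\Delta^L_u$ and $\Delta^L_d$ refer to the up and down quarks.

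**Result 2.** *Let any two of the three doublet charges differ by at least $\delta>0$, and write $|V_{ud}|=\cos\theta_C$. Then, for arbitrary coefficients,*

$$
\Delta^L_u+\Delta^L_d\ \ge\ \frac{\delta}{2N}\,\sin\theta_C\cos\theta_C .
\tag{19}
$$

To prove this, let $\xi$ and $\chi$ be the left-handed up and down eigenvectors, so that $|\xi^\dagger\chi|=\cos\theta_C$. For every $k$,

$$
(2N\Delta^L_u)^2=\sum_{j<m}|\xi_j|^2|\xi_m|^2([q]_j-[q]_m)^2\ \ge\ \delta^2|\xi_k|^2(1-|\xi_k|^2),
$$

and likewise for $\chi$. Choose $k$ with $|\xi_k|^2\ge1/3$, and write $|\xi_k|=\cos\alpha$ and $|\chi_k|=\cos\beta$ with $\alpha,\beta\in[0,90^\circ]$. It suffices to show that $\sin2\alpha+\sin2\beta\ge\sin2\theta_C$, where $\theta_C\approx13^\circ$.

If $\alpha\ge\theta_C$, the first term is already large enough, since $\alpha<55^\circ$. If $\alpha<\theta_C$, the triangle inequality for angles between rays gives $\theta_C-\alpha\le\beta\le\theta_C+\alpha<45^\circ$. Then

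$$
\sin2\alpha+\sin2\beta\ \ge\ \sin2\alpha+\sin(2\theta_C-2\alpha)\ \ge\ \sin2\theta_C ,
$$

which completes the proof.

For distinct integer charges, $\epsilon=0.22$ and $\kappa=3$, Results 1 and 2 combine to

$$
0.0065\le\Delta^L_u+\Delta^L_d\le0.069 .
\tag{20}
$$

It has been argued that the Cabibbo angle sets a floor on the $s$–$d$ coupling itself [18]. This is true for generic coefficients, but it does not follow from their being $\mathcal O(1)$. Take

$$
\epsilon=0.22,\qquad [q]=(3,2,0),\qquad [u]=(5,2,0),\qquad [d]=(4,4,4),
$$

$$
y^u=V_{\rm CKM}^\dagger\,{\rm diag}(y_u,y_c,y_t),\qquad y^d={\rm diag}(y_d,y_s,y_b)\,U ,
$$

where $U_{jk}=e^{2\pi ijk/3}/\sqrt3$ is unitary. All quark masses and mixings are reproduced. The coefficients are

$$
A^d={\rm diag}(0.36,1.52,3.48)\,U,\qquad A^u=\epsilon^{-[q]}V_{\rm CKM}^\dagger\,\epsilon^{[q]}\,{\rm diag}(0.70,0.80,0.57).
$$

The Frobenius norms of $A^u$ and its inverse are about $1.6$ and $3.2$, so Eq. (9) holds in both sectors with $\kappa=3.5$.

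All down-type couplings are exactly diagonal here, because $V_L=1$ and $[d]$ is universal. This is quark alignment [19], obtained by a choice of coefficients and not by a symmetry. The example also saturates Eq. (19) to better than one percent.

## 5. Flavor-Diagonal Couplings

Power counting suggests $C_f\approx\ln(1/y_f)/\ell$. The error of this estimate can be bounded exactly.

**Result 3.** *In each sector,*

$$
\ln\frac{s_1}{y_1}\le\ell\,C^A_{11}\le\ln\frac{c_1}{y_1},\qquad
\ln\frac{c_n}{y_n}\le\ell\,C^A_{nn}\le\ln\frac{s_n}{y_n},\qquad
\ell\,{\rm Tr}\,C^A=\ln\frac{|\det A|}{y_1\cdots y_n}.
\tag{21}
$$

The trace relation is the determinant of Eq. (5). For the inequalities, set $S=\psi^\dagger Z\psi+\psi'^\dagger Z'\psi'$. Eqs. (6) and (8) give

$$
\ell\,C^A_{11}=\ln\frac{c_1}{y_1}-S,\qquad \ell\,C^A_{nn}=\ln\frac{c_n}{y_n}+S,
$$

where $S$ is evaluated for the lightest and the heaviest state respectively. We must show that $0\le S\le\ln r$. The lower bound is immediate from $Z,Z'\ge0$.

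For the upper bound, consider $M_t=e^{tZ}Me^{tZ'}$, which interpolates between $M_0=M$ and $M_1=B$. The function $\varphi(t)=\ln\Vert M_t\Vert$ is convex. This is a classical fact, which follows from

$$
M_{t+w}M_{t-w}^\dagger=e^{wZ}\,M_tM_t^\dagger\,e^{-wZ}.
$$

The right-hand side has spectral radius $\Vert M_t\Vert^2$, so $\Vert M_t\Vert^2\le\Vert M_{t+w}\Vert\,\Vert M_{t-w}\Vert$. Continuity then gives convexity.

Next, Eq. (12) implies

$$
\Vert M_t\Vert\ge{\rm Re}\,\psi^\dagger M_t\psi'=\sigma\left(1+tS+\mathcal O(t^2)\right),
$$

with equality at $t=0$. Hence $S\le\varphi'(0^+)\le\varphi(1)-\varphi(0)=\ln r$, as required.

Under Eq. (9), Result 3 becomes

$$
\left|\ell\,C_f-\ln\frac1{y_f}\right|\le
\begin{cases}\ \ln\kappa & \text{first and third generation},\\ 3\ln\kappa & \text{second generation}.\end{cases}
\tag{22}
$$

The second line follows from the trace relation, which places $\ell C^A_{22}-\ln(1/y_2)$ between $\ln(s_1s_2/c_1)$ and $\ln(s_2s_3/c_3)$. The central values are

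$$
C_e=0.29,\qquad C_u=0.28,\qquad C_d=0.26,\qquad C_p=-0.34,\qquad C_n=0.09 .
$$

## 6. Rare Decays versus Stars

Dividing Eq. (14) by the lower bound on $C_e$ eliminates $\ell$:

$$
\frac{C_{ij}}{C_e}\le\frac{2\,G(\kappa^2)}{\ln(1/y_e)-\ln\kappa}.
\tag{23}
$$

Together with Eq. (3), this bounds every flavor-violating scale from below, independently of the charges, of $\epsilon$ and of $N$.

Table 1 collects the results. They follow from Eqs. (3), (4), (10), (14), (22) and (23), with $G(4)=0.90$, $G(9)=1.30$ and $G(100)=2.49$. The intervals contain all models that satisfy Eq. (9), so no probability distribution for the coefficients is involved.

| | $\kappa=2$ | $\kappa=3$ | $\kappa=10$ |
|---|---|---|---|
| $\ell$ | $[40.2,48.6]$ | $[37.8,51.0]$ | $[30.5,58.3]$ |
| $E/N$ | $[2.46,2.86]$ | $[2.35,3.00]$ | $[2.02,3.55]$ |
| $C_e$ | $[0.24,0.34]$ | $[0.22,0.37]$ | $[0.17,0.50]$ |
| $C_u$ | $[0.24,0.33]$ | $[0.22,0.36]$ | $[0.17,0.49]$ |
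| $C_d$ | $[0.22,0.31]$ | $[0.20,0.34]$ | $[0.16,0.46]$ |
| $C_p$ | $[-0.37,-0.29]$ | $[-0.39,-0.26]$ | $[-0.43,-0.16]$ |
| $C_n$ | $[0.06,0.13]$ | $[0.04,0.16]$ | $[0.00,0.25]$ |
| all $C_{ij}$ | $<0.045$ | $<0.069$ | $<0.163$ |
| all $F_{ij}$ [$10^{10}$ GeV] | $>4.2$ | $>2.8$ | $>1.3$ |
| $m_a$ [meV] | $<7.2$ | $<7.9$ | $<10$ |

*Table 1: Charge-independent windows for the axiflavon. The last two rows use the red giant bound. Errors on quark masses and hadronic inputs are not included.*

A coupling $|C^V_{sd}|=0.2$ is impossible unless $\kappa>14$. For $\kappa=3$,

$$
{\rm BR}(K^+\to\pi^+a)\lesssim1.3\times10^{-11}\left(\frac{m_a}{0.1\ {\rm meV}}\right)^2 .
\tag{24}
$$

Present kaon data therefore exclude no such model with $m_a<0.1$ meV. In particular they do not yet reach the misalignment region $f_a\gtrsim10^{11}$ GeV [6]. For a Cabibbo-size rotation and a unit charge difference one expects $|C^V_{sd}|\approx\lambda\ln(1/\lambda)/44.4\approx0.008$, in agreement with Ref. [2]. Eq. (2) then gives $m_a\lesssim1$ meV. The example of Sec. 4.2 evades this limit at tree level, whereas the stellar limit in Table 1 holds for every model that satisfies Eq. (9).

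The bound on $F_{ij}$ also restricts all other decay channels. With the standard two-body rates [6,9], $\kappa=3$ implies

$$
{\rm BR}(B\to Ka)\lesssim10^{-9},\qquad {\rm BR}(\mu\to ea)\lesssim10^{-7}.
$$

An axiflavon allowed by red giants lies beyond the projected reach of Belle II and BESIII by more than an order of magnitude in scale, even for $\kappa=10$. For $\kappa=3$, muon experiments become sensitive only once they exceed $2.8\times10^{10}$ GeV.

The diagonal couplings can separate the axiflavon from the DFSZ axion, whose value $E/N=8/3$ lies inside the photon window. For $\kappa=3$ one has $0.42<C_u+C_d<0.70$, while DFSZ models give $1/3$.

Three comments delimit these results.

* **Running.** The inequalities hold at the scale where Eq. (5) is matched. Running to low energies gives $\delta C_e\sim(6y_t^2/16\pi^2)\,C_t\ln(\Lambda/M_Z)\approx0.3\,C_t$ [6]. Since $|C_t|<0.045$ for $\kappa=3$, we estimate a shift in $C_e$ of at most about 6%. Corrections to $C^V_{sd}$ carry a loop factor and $V_{td}$ or $V_{ts}$. These estimates are not part of the proofs and are not included in Table 1.

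* **Messengers.** Consider a renormalizable completion with vector-like messengers and holomorphic flavon couplings. Its full mass matrix, divided by the Higgs vev, again has the form (5), with $A$ the same matrix evaluated at $\epsilon=1$. Results 1 and 3 hold for any $n$, so they bound the first-generation couplings with messenger mixing included to all orders. One must then compute $s_1$ and $c_1$ from the full matrix and use $\ell=2N\tau$.

* **Other models.** Insertions of $\Phi^*$, additional colored fermions with chiral PQ charges, or a second Higgs doublet [2] can reduce $N$ and invalidate Eq. (7). Cabibbo-size couplings are then possible. Eq. (23) survives additional colored fermions as long as they do not mix with the quarks.

## 7. Conclusions

We have extended the charge-independent prediction for $E/N$ to all couplings of the axiflavon to quarks and charged leptons. Flavor violation is the variance of the FN charge in a mass eigenstate, and the FN form of the Yukawa matrices bounds this variance by an optimal, logarithmic function of the $\mathcal O(1)$ coefficients. The diagonal couplings follow the logarithms of the fermion masses with an explicit error. For distinct doublet charges the Cabibbo angle enforces a floor on the up and down sectors together, although not on the kaon coupling alone.

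For coefficients that are natural within a factor of three, $|C^V_{sd}|$ stays below $0.07$, the axion mass below 8 meV, and every flavor-violating scale above $2.8\times10^{10}$ GeV. Among present flavor experiments, only kaon searches can discover such an axion.

## References

[1] F. Wilczek, Phys. Rev. Lett. 49 (1982) 1549.

[2] Y. Ema, K. Hamaguchi, T. Moroi and K. Nakayama, arXiv:1612.05492.

[3] L. Calibbi, F. Goertz, D. Redigolo, R. Ziegler and J. Zupan, arXiv:1612.08040.

[4] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B147 (1979) 277.

[5] R. Ziegler, *Flavored Axions*, arXiv:1905.01084.

[6] R. Ziegler, *Flavor phenomenology of light dark particles*, arXiv:2606.07749.

[7] G. Grilli di Cortona, E. Hardy, J. Pardo Vega and G. Villadoro, arXiv:1511.02867.

[8] D. Guadagnoli, A. Iohner, C. Lazzeroni, D. Martínez Santos, J. C. Swallow and C. Toni, arXiv:2503.05865 (2016–2024 data set).

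[9] J. Martin Camalich, M. Pospelov, P. N. H. Vuong, R. Ziegler and J. Zupan, arXiv:2002.04623.

[10] F. Capozzi and G. Raffelt, arXiv:2007.03694.

[11] L. E. Ibáñez and G. G. Ross, hep-ph/9403338; P. Binétruy and P. Ramond, hep-ph/9412385.

[12] Z.-z. Xing, H. Zhang and S. Zhou, arXiv:0712.1419.

[13] G. von Gersdorff, arXiv:1903.11077.

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press (1982).

[15] D. Reeb and M. M. Wolf, arXiv:1304.0036.

[16] K. Blum, Y. Grossman, Y. Nir and G. Perez, arXiv:0903.2118.

[17] M. Badziak and K. Harigaya, arXiv:2301.09647.

[18] N. Thongyoi and C. Pongkitivanichkul, arXiv:2609.11254.

[19] Y. Nir and N. Seiberg, hep-ph/9304307.
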